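\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{The Harrison--Williams Theorem for Infinite Networks: Classification of Stationary Distributions and an Explosive Obstruction to the BAR}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite Harrison--Reiman network has at most one stationary distribution, and the basic adjoint relationship (BAR) identifies it. We determine what replaces this on an infinite network. Consider reflected Brownian motion on a countable, uniformly open network, with the covariance structure of a generalized Jackson network. We prove that its extremal stationary distributions are in bijection with the positive solutions of the traffic equation that satisfy an explicit non-explosion criterion. No product form, reversibility, translation invariance, amenability or moment condition is assumed. Each extremal distribution attracts, in time average, every initial state with the same long-run idleness rates. The proof combines two observations: the expected regulator is, up to a linear term, convex in the square root of time, and its Gaussian fluctuations are controlled by the diagonal of the Green function. Together they give a law of large numbers that is uniform over all stations and all equilibria.

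We also show that the BAR characterizes the stationary distributions when the routing has the strong Liouville property, and that it has spurious probability solutions whenever the traffic equation has an explosive positive solution. For balanced networks on $\Z^d$ with irreducible transient random-walk routing, the extremal stationary distributions form a one-parameter family, and the BAR characterization holds if and only if the routing has mean zero.
\end{abstract}

\section{Introduction}

A queueing network in heavy traffic is described by a semimartingale reflected Brownian motion (SRBM)
\begin{equation}\label{eq:srbm}
Z(t)=z+\mu t+B(t)+RY(t)\ge0,\qquad R=I-Q,
\end{equation}
with one coordinate for each station \cite{HR,Reiman}. Here $Q_{ij}$ is the fraction of the output of station $j$ that is sent to station $i$, and the regulator $Y_i$ is the cumulative idleness of station $i$. For finitely many stations the equilibrium theory is complete. Harrison and Williams \cite{HW} proved that a stationary distribution exists exactly when the solution of the \emph{traffic equation}
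\begin{equation}\label{eq:traffic}
\mu+R\ell=0
\end{equation}
is positive, and that it is then unique. This distribution is characterized by the basic adjoint relationship (BAR). Lu and Zhu \cite{LZ} recently proved that the characterization holds even among finite signed measures, as conjectured in \cite{DH,DD}.

Uniqueness of the invariant probability is an input to the argument of \cite{LZ}, and it fails for infinite networks. Flow can be sustained from infinity, so \eqref{eq:traffic} may have many solutions. There could also be equilibria that no solution accounts for. For instance, distant stations might transmit a persistent oscillation to the origin. The question becomes:
\begin{center}
\emph{is an equilibrium of an infinite network determined by its solution of the traffic equation,\\ and does the BAR find exactly these equilibria?}
\end{center}
We show that the answer to the first part is yes, and we identify which solutions occur (Theorem~\ref{thm:main}). The answer to the second part depends on the harmonic functions of $Q$ (Theorem~\ref{thm:bar}).

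\subsection*{Related work}

\paragraph{Infinite networks and conservative systems.}
Jackson networks on countable graphs were studied in \cite{KKR}, and an infinite-dimensional Skorokhod problem for growing networks appears in \cite{CPW}. The classical classifications are Liggett's for exclusion processes \cite{Liggett} and Andjel's for zero-range processes \cite{Andjel}; see also \cite{Sethuraman}. They compare an unknown equilibrium with explicit product measures, and they use recurrence, translation invariance or a linear order to exclude a flux of discrepancies from infinity. Attractiveness theorems for queues in series \cite{MP,Prabhakar,CLP} also use a linear order. We know of no earlier classification for transient networks with neither a product form nor a linear order.

\paragraph{Infinite-dimensional SRBMs.}
The most studied example is the gap process of competing Brownian particles \cite{PP,Sarantsev,ST}. Banerjee and Budhiraja \cite{BB} proved that its product-form equilibria are extremal and asked for a full classification. That network has an unbounded Green function and is not treated here. We borrow from \cite{Sarantsev} the definition of the infinite process as a monotone limit of finite ones. For the BAR in finite dimensions, see \cite{HW,DH,DD,KR,LZ}.

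\subsection*{Technical Overview}

Run two equilibria with the same rates $\ell$ on the same noise. As in \cite{Liggett,Andjel}, their difference consists of positive and negative discrepancies that follow the routing and annihilate on meeting. The flux of discrepancies is subharmonic, so annihilation becomes rare far upstream. On a transient network this is not a contradiction, because the two signs could arrive from infinity in long alternating phases.

We exclude long phases by proving that, for all stations $i$, all ergodic equilibria and all $\tau>0$,
\begin{equation}\label{eq:ulln}\tag{LLN}
\E\,|Y_i(\tau)-\ell_i\tau|\le C\,(h_i\tau^2)^{1/3},
\end{equation}
where $h_i\asymp1+\ell_i$. The regulator is a convex function of its input. By Brownian scaling, its conditional mean is then convex in $\sqrt t$ up to a linear term. This is a stochastic counterpart of the one-sided estimates of Oleinik and of Aronson--B\'enilan, derived from scaling in the manner of \cite{BC}. Linear programming duality gives Gaussian concentration around the conditional mean. Hence the slope of $Y_i$ cannot drop appreciably between two adjacent windows, and summing over dyadic scales gives \eqref{eq:ulln}.

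By \eqref{eq:ulln}, both signs pass through a distant station within a bounded time. If that station has a moderate rate, a change in its own service noise forces them to meet. If its rate is large, the fluctuations are negligible, and a maximum principle for truncated variation applies instead.

\subsection*{The Role of AI-assistance}
This paper was written by an AI system. Its proofs have not been checked by a human referee.

\subsection*{Organization of the Paper}
Section~\ref{sec:setting} states the results and reduces uniqueness to \eqref{eq:ulln}. Section~\ref{sec:convex} proves convexity and concentration, and Section~\ref{sec:lln} deduces \eqref{eq:ulln}. Section~\ref{sec:unique} proves uniqueness. Section~\ref{sec:approx} proves existence, convergence and the BAR characterization. Section~\ref{sec:failure} treats explosive rates and lattices.

\section{Setting, main theorems, and reduction to a uniform law of large numbers}\label{sec:setting}

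\subsection{Notation and standing conventions}

Let $J$ be countable, and give $E=\R_+^J$ the product topology. Inequalities between vectors are componentwise. For a path $f$ we write $f(s,t]=f(t)-f(s)$ and $\|f\|_t=\sup_{s\le t}|f(s)|$, again componentwise. The $i$th column of $R=I-Q$ is $R_i$, and $R_\Lambda$ is the principal block on a finite set $\Lambda$. The Brownian motion $B$ has covariance $\Sigma$. Throughout, we assume the following for some $K\ge1$.
\begin{enumerate}
\item[(A1)] $Q\ge0$ has zero diagonal and finitely many nonzero entries in each row, $Q\1\le\1$, and the Green function $G=\sum_{n\ge0}Q^n$ satisfies $G_{ii}\le K$ for all $i$.
\item[(A2)] $K^{-1}(R_i\cdot x)^2\le x^T\Sigma x\le K\,x^TRx$ for all $i$ and all finitely supported $x$.
\item[(A3)] $\mu=-R\beta$ for some bounded vector $\beta$, of arbitrary sign.
\end{enumerate}
Constants $c,C>0$ depend only on $K$. Note that $G_{ji}\le G_{ii}\le K$ and $K^{-1}\le\Sigma_{ii}\le K$. Each block $\Sigma_\Lambda$ is positive definite, because $R_\Lambda$ is invertible.

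We call a network satisfying (A1) \emph{uniformly open}. Examples are feedforward networks and transient finite-range random walks on groups. Condition (A2) is what heavy traffic produces. If $Q_j$ denotes the $j$th column of $Q$, a generalized Jackson network with unit throughputs has
\[
\Sigma=\operatorname{diag}\bigl((R\1)_i\,c_{a,i}^2\bigr)+\sum_j\bigl(c_{s,j}^2R_jR_j^T+\operatorname{diag}(Q_j)-Q_jQ_j^T\bigr),
\]
where $c_{a,i}^2$ and $c_{s,j}^2$ are the squared coefficients of variation of the interarrival and service times \cite{Reiman}. When they all equal one, $\Sigma=R+R^T$. So (A2) holds when they are bounded and $\inf_jc_{s,j}^2>0$.

We fix $b=(1+\|\beta\|_\infty)\1-\beta$, so that
\begin{equation}\label{eq:b}
b\ge\1,\qquad Rb\ge\mu .
\end{equation}
To a nonnegative solution $\ell$ of \eqref{eq:traffic} we always associate $h=\ell+b$. Then $h\ge\1$, $Qh\le h$ and $|\mu|\le2h$.

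\subsection{SRBM, BAR, and admissible rates}

Let $Y^\Lambda$ be the regulator of the finite network with data $(\mu_\Lambda,\Sigma_\Lambda,R_\Lambda)$, extended by zero. It increases with $\Lambda$ (Lemma~\ref{lem:map}). Put $Y=\lim_{\Lambda\uparrow J}Y^\Lambda$, and let $E_0$ be the set of initial states for which $Y$ is almost surely finite. Then \eqref{eq:srbm} defines a Markov process on $E_0$, which we call the SRBM. We write $Y[z]$ when the initial state needs to be displayed.

A \emph{stationary distribution} is an invariant probability on $E_0$. It is a mixture of ergodic ones, and these are the extremal ones. The \emph{rate} of an ergodic $\pi$ is $\ell=\E_\pi Y(1)\in[0,\infty]^J$. A state $z\in E_0$ \emph{has rate $\ell$} if $Y_i(t)/t\to\ell_i$ in $\PP_z$-probability for every $i$.

Given a nonnegative solution $\ell$ of \eqref{eq:traffic}, the \emph{route chain} $(I_n)$ is the Markov chain with substochastic kernel $\Pi_{ij}=Q_{ij}h_j/h_i$. Its expectation is denoted by $\mathbf E_i$. We call $\ell$ \emph{non-explosive} if, from every starting station, almost surely
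\begin{equation}\label{eq:nonexp}
\text{the chain is killed,}\qquad\text{or}\qquad\sum_{n\ge0}h(I_n)^{-2}=\infty .
\end{equation}
The chain traces idleness upstream, and $h_i^{-2}$ is the time scale of station $i$. We call $\ell$ \emph{admissible} if it is positive and non-explosive. Every bounded positive solution is admissible.

Put $Lf=\mu\cdot\nabla f+\frac12\Sigma:D^2f$ and $D_if=R_i\cdot\nabla f$. A probability $\pi$ on $E$ \emph{solves the BAR} if there are finite positive measures $\nu_i$ on the faces $F_i=\{z\in E:z_i=0\}$ such that
\begin{equation}\label{eq:bar}
\int Lf\,d\pi+\sum_i\int D_if\,d\nu_i=0
\end{equation}
for all $f\in C_b^2$ that depend on finitely many coordinates. By It\^o's formula, every stationary distribution with $\E_\pi Y(1)<\infty$ solves the BAR.

\subsection{Main theorems}

\begin{theorem}[Classification]\label{thm:main}
The map that sends an ergodic stationary distribution to its rate is a bijection onto the set of admissible solutions of the traffic equation. Write $\pi_\ell$ for its inverse. Every stationary distribution equals $\int\pi_\ell\,m(d\ell)$ for a unique probability $m$. Moreover, $\pi_\ell$ is the weak limit, as $\Lambda\uparrow J$, of the stationary distribution of the finite network with data $(-R_\Lambda\ell_\Lambda,\Sigma_\Lambda,R_\Lambda)$.
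\end{theorem}

For example, when $\mu=0$ every bounded positive harmonic function of $Q$ gives an extremal equilibrium. For simple random walk routing on a regular tree of degree at least three, this family is infinite-dimensional.

\begin{theorem}[Convergence]\label{thm:conv}
If $z\in E_0$ has an admissible rate $\ell$, then $T^{-1}\int_0^T\PP_z(Z(t)\in\cdot\,)\,dt\Rightarrow\pi_\ell$. If also $\mu\le0$, then $Z(t)\Rightarrow\pi_\ell$.
\end{theorem}

\begin{theorem}[BAR characterization and obstruction]\label{thm:bar}\leavevmode
\begin{enumerate}
\item[(i)] Suppose that the strong Liouville property holds:
\begin{equation}\label{eq:L}\tag{L}
\text{every solution of $Rf=0$ that is bounded below is bounded.}
\end{equation}
Then every probability that solves the BAR is stationary, and hence is a mixture of the $\pi_\ell$.
\item[(ii)] If \eqref{eq:traffic} has an explosive positive solution, then some probability solves the BAR and is not stationary.
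\end{enumerate}
\end{theorem}

\begin{corollary}[Lattices]\label{cor:lattice}
Let $J=\Z^d$, $\mu=0$ and $Q_{ij}=q(j-i)$, where $q$ is the step law of a transient, irreducible, finite-range random walk with $q(0)=0$. Let $\Sigma$ be any covariance satisfying (A2). The ergodic stationary distributions are exactly the dilations $z\mapsto z/a$, $a>0$, of a single law $\pi_\1$. If $\Sigma$ is translation invariant, so is every stationary distribution. All probability solutions of the BAR are stationary if and only if $q$ has mean zero.
\end{corollary}

\subsection{Reduction to a uniform law of large numbers}

The injectivity in Theorem~\ref{thm:main} is the hard part. It splits into two steps.

\begin{proposition}[Uniform law of large numbers]\label{prop:lln}
The rate of an ergodic stationary distribution is finite and positive, solves \eqref{eq:traffic}, and satisfies \eqref{eq:ulln} for all $i$ and all $\tau>0$.
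\end{proposition}

\begin{proposition}[Uniqueness]\label{prop:unique}
Two ergodic stationary distributions with the same rate are equal.
\end{proposition}

The ergodic theorem gives $Y_i(\tau)/\tau\to\ell_i$ at each fixed station. The content of \eqref{eq:ulln} is that the speed of convergence does not deteriorate as the station moves to infinity.

\section{Convexity and concentration of the regulator}\label{sec:convex}

This section and the next use $b$ only through \eqref{eq:b}. They therefore apply also to the finite networks in Theorem~\ref{thm:main}, with the vector $b_\Lambda$ and the same constants, because $R_\Lambda h_\Lambda\ge0$.

\subsection{The minimal solution}

Let $x$ be a continuous input with $x(0)\ge0$. A nondecreasing path $y\ge0$ is \emph{feasible} for $x$ if $x+Ry\ge0$. We use two known facts about finite networks.
\begin{itemize}
\item The regulator $y^\Lambda$ is the least feasible path \cite{HR,CM}.
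\item If $x'-x$ is nonnegative and nondecreasing, then the reflected path for $x'$ dominates the one for $x$, and $y^\Lambda-y'^\Lambda$ is nondecreasing \cite{KW}.
\end{itemize}

\begin{lemma}\label{lem:map}
\begin{enumerate}
\item[(i)] The limit $y=\lim y^\Lambda$ exists, and it is finite if and only if a feasible path exists. In that case $y$ is the least feasible path, it is continuous, and $y_i$ increases only when $(x+Ry)_i=0$.
\item[(ii)] The comparison property above holds for $y$.
\item[(iii)] $\|y-y'\|_t\le G\|x-x'\|_t$ whenever $y$ and the right side are finite.
\item[(iv)] $y(s,s+\cdot\,]$ is the regulator for the input $x(s+\cdot)+Ry(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\Lambda\subset\Lambda'$, the restriction of $y^{\Lambda'}$ to $\Lambda$ is the $\Lambda$-regulator of $x$ minus a nondecreasing path. So $y^{\Lambda'}-y^\Lambda$ is nondecreasing, and a finite limit is locally uniform. A feasible path restricts to a feasible path on each $\Lambda$, and hence dominates $y$. This gives (i) and (ii). For (iii), the path $t\mapsto y(t)+G\|x-x'\|_t$ is feasible for $x'$, since $RG=I$; then exchange the two inputs. For (iv), shifts and concatenations of feasible paths are feasible.
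\end{proof}

Part (iv) shows that $Z$ stays in $E_0$ and is Markov. From now on put
\[
W(t)=Y(t)+bt .
\]

\subsection{Convexity in the square root of time}

\begin{lemma}\label{lem:convex}
For every $i$, the function $(z,s)\mapsto\E_zW_i(s^2)\in[0,\infty]$ is convex on $E\times[0,\infty)$.
\end{lemma}

\begin{proof}
By monotone convergence it suffices to treat a finite $\Lambda$. Put $a=R_\Lambda b_\Lambda-\mu_\Lambda\ge0$. By Brownian scaling, $W(s^2\,\cdot)$ has the law of the least path $w$ such that
\[
w(t)-s^2bt\ \text{ is nonnegative and nondecreasing},\qquad z+sB(t)-s^2at+R_\Lambda w(t)\ge0 .
\]
Since $a,b\ge0$ and $s\mapsto s^2$ is convex, the triples $(z,s,w)$ satisfying these constraints form a convex set for each fixed path $B$. So the least $w$ is a convex function of $(z,s)$. Take expectations.
\end{proof}

Convexity between $(0,0)$ and $(z,\sqrt t/\theta)$ gives
\begin{equation}\label{eq:scale}
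\E_{\theta z}W(t)\le\theta\,\E_zW(t/\theta^2),\qquad0<\theta\le1 .
\end{equation}

\subsection{Gaussian concentration}

\begin{lemma}\label{lem:conc}
Let $\alpha\ge0$ be finitely supported with $\sum_i\alpha_i\le1$, and put $U=\alpha\cdot W$. For $z\in E_0$, the mean $\E_zU(t)$ is finite and
\[
\PP_z\bigl(|U(t)-\E_zU(t)|>r\bigr)\le2\exp\bigl(-r^2/(2K^2t)\bigr).
\]
\end{lemma}

\begin{proof}
Fix a finite $\Lambda\ni i$ and a grid $0=t_0<\dots<t_n=t$, and put $x(s)=z+\mu s+B(s)$. Consider the linear program
\[
\min\sum_{k=0}^nd_k(i)\quad\text{subject to}\quad d_k\in\R_+^\Lambda,\qquad x(t_m)+R_\Lambda\sum_{k\le m}d_k\ge0\quad(0\le m\le n).
\]
By the argument for Lemma~\ref{lem:map}(iii), its value tends to $Y_i^\Lambda(t)$ as the mesh tends to zero. By duality, the value equals
\[
\max\Bigl\{-\gamma_0\cdot z-\sum_{k=1}^n\gamma_k\cdot x(t_{k-1},t_k]\ :\ \gamma_0\ge\dots\ge\gamma_n\ge0,\ R_\Lambda^T\gamma_k\le e_i\Bigr\}.
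\]
Suppose $\gamma\ge0$ and $R_\Lambda^T\gamma\le e_i$. Then $\gamma\le R_\Lambda^{-T}e_i$, so $\gamma(i)\le G_{ii}\le K$. By (A2),
\[
\gamma^T\Sigma\gamma\le K\,\gamma\cdot R_\Lambda^T\gamma\le K\gamma(i)\le K^2 .
\]
The value is thus a maximum of Gaussian variables of variance at most $K^2t$. The same is true of a combination of such values with weights $\alpha_i$. Gaussian concentration for Lipschitz functions gives the stated bound for the discretized quantity. The bound passes to almost sure finite limits, along which it also forces the means to converge.
\end{proof}

\section{The uniform law of large numbers}\label{sec:lln}

\subsection{A lower tail estimate at all scales}

Let $U$ be as in Lemma~\ref{lem:conc}, fix $z\in E_0$, and put $m(t)=\E_zU(t)$.

\begin{proposition}\label{prop:tail}
Suppose that $t,\lambda>0$ satisfy $m(t-\tau,t]\ge\lambda\tau$ for all $\tau\in[0,t]$. Then, for $0<\tau\le t$ and $0<\eps\le1$,
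\[
\PP_z\bigl(U(t-\tau,t]<(1-\eps)\lambda\tau\bigr)\le C\exp(-c\,\eps^3\lambda^2\tau).
\]
\end{proposition}

\begin{proof}
Put
\[
\tau_k=2^k\tau,\qquad\eps_k=\eps\,2^{-k/4}/30,\qquad T_k=\tau_k/\eps_k,\qquad\xi_k=U(t-\tau_k,t]/\tau_k .
\]
Let $n$ be the first $k\ge0$ with $T_k+2\tau_k>t$. Then $\tau_n\le t$.

Fix $k<n$, and let a bar denote conditional expectation given the past at time $t-2\tau_k-T_k$. By the Markov property and Lemma~\ref{lem:convex}, $\bar U$ is convex in the square root of the time elapsed since then. Comparing two chords with the same right endpoint gives
\[
\bar\xi_k\bigl(\sqrt{T_k+2\tau_k}+\sqrt{T_k+\tau_k}\bigr)\ge\bar\xi_{k+1}\bigl(\sqrt{T_k+2\tau_k}+\sqrt{T_k}\bigr).
\]
Hence $\bar\xi_k\ge(1-\eps_k)\bar\xi_{k+1}$. Apply Lemma~\ref{lem:conc} at the times $t-2\tau_k$, $t-\tau_k$ and $t$, at each of which the elapsed time is at most $3T_k$. Outside an event of probability at most
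\[
p_k=6\exp\bigl(-\eps_k^3\lambda^2\tau_k/(6K^2)\bigr),
\]
we have $|U-\bar U|\le\eps_k\lambda\tau_k$ at all three times. Then $\xi_k\ge(1-\eps_k)\xi_{k+1}-3\eps_k\lambda$, and so
\[
\xi_k\wedge\lambda\ge\xi_{k+1}\wedge\lambda-4\eps_k\lambda .
\]

For $k=n$ we have $t<3T_n$. The hypothesis and Lemma~\ref{lem:conc} give $\xi_n\ge\lambda-2\eps_n\lambda$ outside an event of probability at most $p_n$. Since $4\sum_k\eps_k\le\eps$, we get $\xi_0\ge(1-\eps)\lambda$ outside an event of probability at most $\sum_kp_k$. Finally, $\eps_k^3\tau_k=30^{-3}\eps^3\tau\,2^{k/4}$. This gives the bound when $\eps^3\lambda^2\tau\ge1$, and otherwise the bound is trivial.
\end{proof}

Suppose that $z$ has rate $\ell\in[0,\infty]^J$, and put $\lambda_*=\alpha\cdot(\ell+b)$. By Lemma~\ref{lem:conc}, $m(t)/t\to\lambda_*$. Since $m(s^2)$ is convex in $s$, the right derivative of $m$ also tends to $\lambda_*$. Consequently,
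\begin{equation}\label{eq:record}
\text{for each $0<\lambda<\lambda_*$, the hypothesis of Proposition~\ref{prop:tail} holds for all large $t$.}
\end{equation}

\subsection{Consequences for equilibria}

Write $\bar\pi_T=T^{-1}\int_0^T\PP_z(Z(t)\in\cdot\,)\,dt$.

\begin{corollary}\label{cor:bounds}
Let $z$ have a rate $\ell$ that is a positive solution of \eqref{eq:traffic}, and put $\rho_i=\ell_i/h_i$. Then $\E_{\bar\pi_T}Y(\tau)\to\ell\tau$. Moreover, for $\tau,x>0$ and integers $k\ge1$,
\begin{align}
\limsup_T\E_{\bar\pi_T}|Y_i(\tau)-\ell_i\tau|&\le C(h_i\tau^2)^{1/3},\label{eq:a}\\
\limsup_T\E_{\bar\pi_T}(Y_i(\tau)-kh_i\tau)^+&\le Ch_i\tau\,(k\tau)^{-1/3},\label{eq:ui}\\
\limsup_T\bar\pi_T(z_i>x)&\le C\rho_i^{-1}\exp(-c\rho_i^5h_ix).\label{eq:c}
\end{align}
\end{corollary}

\begin{proof}
The means converge because the derivative of $m$ does. Take $U=W_i$, integrate Proposition~\ref{prop:tail} over $\eps$, and let $\lambda\uparrow h_i$ in \eqref{eq:record}. This bounds the negative part in \eqref{eq:a}. The positive part has the same limiting mean.

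The function $y\mapsto(y-M)^+$ is superadditive on $\R_+$. Take $M=kh_i\tau$ and split $(0,k\tau]$ into $k$ windows. The left side of \eqref{eq:ui} is then at most $k^{-1}$ times the left side of \eqref{eq:a} at time $k\tau$. Since $h_i\ge1$, this proves \eqref{eq:ui}.

For \eqref{eq:c} take $U=(QW)_i$, so that $\lambda_*=(Qh)_i\le h_i$. The path $Z_i$ is the one-dimensional reflection of $z_i+\zeta$, where
\[
\zeta(t)=B_i(t)+(\lambda_*-\ell_i)t-U(t).
\]
Thus $Z_i(t)=\max\{z_i+\zeta(t),\ \sup_{\tau\le t}\zeta(t-\tau,t]\}$, and the first term tends to $-\infty$ in probability. We claim that, for large $t$ and outside an event whose probability is bounded as in \eqref{eq:c},
\begin{equation}\label{eq:claim}
U(t-\tau,t]\ge(\lambda_*-\ell_i/2)\tau-x\qquad\text{for all }\tau\le t .
\end{equation}
This is trivial if $\lambda_*\le\ell_i/2$, and it is trivial for $\tau\le x/h_i$. Otherwise apply Proposition~\ref{prop:tail} with $\lambda=\lambda_*-\ell_i/8\ge3\ell_i/8$ and $\eps=\rho_i/8$, at the window lengths $(1+\eps)^jx/h_i$, $j\ge0$. The exceptional probabilities sum to at most the right side of \eqref{eq:c}, unless that bound exceeds one. Off these events, monotonicity of $U$ gives $U(t-\tau,t]\ge(1-2\eps)\lambda\tau\ge(\lambda_*-\ell_i/2)\tau$ for $x/h_i\le\tau\le t$. This proves the claim.

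On the event \eqref{eq:claim}, $\zeta(t-\tau,t]\le x+B_i(t-\tau,t]-\ell_i\tau/2$. The supremum over $\tau$ of the right side exceeds $2x$ with probability at most $e^{-\ell_ix/K}$. Replacing $x$ by $x/2$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lln}]
Let $\pi$ be ergodic with rate $\ell$. By the ergodic theorem, $\pi$-almost every $z$ has rate $\ell$. By the ergodic theorem and Fatou's lemma, each nonnegative functional $F$ of $(Z,Y)$ satisfies
\begin{equation}\label{eq:fatou}
\E_\pi F\le\liminf_T\E_{\bar\pi_T}F\qquad\text{for $\pi$-almost every }z .
\end{equation}
If $\ell_i=\infty$, then \eqref{eq:record} and \eqref{eq:fatou} give $\PP_\pi(W_i(1)<\lambda/2)\le Ce^{-c\lambda^2}$ for every $\lambda$. This is impossible because $W_i(1)$ is finite. Dividing \eqref{eq:srbm} by $t$ now gives \eqref{eq:traffic}. Also $\ell_i>0$, since $Y_i(1)\ge-Z_i(0)-\mu_i-B_i(1)$. Finally, \eqref{eq:a} and \eqref{eq:fatou} give \eqref{eq:ulln}.
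\end{proof}

In the same way, \eqref{eq:ui} and \eqref{eq:c} hold with an ergodic $\pi$ in place of $\bar\pi_T$. We need one further consequence.

\begin{lemma}\label{lem:tight}
Under an ergodic $\pi$, the paths $\{Y_i:h_i\le M\}$ are tight in $C[0,\tau]$ for all $M$ and $\tau$.
\end{lemma}

\begin{proof}
Let $(\mathcal F_s)$ be the filtration, let $r\le1$, and let $s\le\tau$. By Lemma~\ref{lem:convex},
\[
\E\bigl[W_i(s,s+r]\mid\mathcal F_s\bigr]\le\sqrt r\;\E\bigl[W_i(\tau+1)\mid\mathcal F_s\bigr].
\]
By Doob's inequality, the right side is at most $r^{1/4}$ for all $s\in r\Z\cap[0,\tau]$, except with probability $M(\tau+1)r^{1/4}$. By Lemma~\ref{lem:conc}, each of these increments is within $r^{1/4}$ of its conditional mean, except with total probability $2(1+\tau/r)e^{-c/\sqrt r}$. Since $W_i$ is monotone, this controls its modulus of continuity.
\end{proof}

\section{Proof of Proposition~\ref{prop:unique}: from the law of large numbers to uniqueness}\label{sec:unique}

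Let $\pi$ and $\pi'$ be ergodic with the same rate $\ell$. Running two copies on the same $B$ defines a semigroup of affine maps on the compact convex set of couplings of $\pi$ and $\pi'$. These maps are continuous. Indeed, because the marginals are fixed, the integral of $F(z)F'(z')$ depends continuously on the coupling for all bounded Borel $F$ and $F'$. The Markov--Kakutani theorem gives a jointly stationary pair $(Z,Z')$ driven by the same noise. We show that $Z=Z'$.

\subsection{Flux and annihilation}

Put
\[
H=Y'-Y,\qquad w=Z-Z'=w(0)+QH-H .
\]
Then $dH_i\ge0$ on $\{w_i>0\}$ and $dH_i\le0$ on $\{w_i<0\}$. Let $H^+$ and $H^-$ be the positive and negative variation processes of $H$. Define the \emph{annihilation}
\[
A=QH^+-H^+-\bigl(w^+-w^+(0)\bigr),
\]
where $w^+=\max(w,0)$.

Each $A_i$ is nondecreasing. To see this, recall that $w_i$ is continuous and of finite variation, so $dw_i^+=\1_{\{w_i>0\}}dw_i$ and $\1_{\{w_i=0\}}dw_i=0$. There are three cases.
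\begin{itemize}
\item On $\{w_i>0\}$ we have $dA_i=d(QH^-)_i$.
\item On $\{w_i<0\}$ we have $dA_i=d(QH^+)_i$.
\item On $\{w_i=0\}$ we have $dH_i=d(QH)_i$, and hence $dH_i^+\le d(QH^+)_i$.
\end{itemize}

Put $u=\E H^+(1)\le\ell$ and $\kappa=\E A(1)\ge0$. An integrable difference of two identically distributed variables has mean zero, so $\kappa=Qu-u$. Therefore $\sum_{k<n}Q^k\kappa=Q^nu-u\le h$, and
\begin{equation}\label{eq:potential}
G\kappa\le h,\qquad Q^nG\kappa\longrightarrow0 .
\end{equation}

\subsection{Stations with moderate rates}

\begin{lemma}\label{lem:annih}
For all $M,\delta>0$ there is $\eta>0$ such that $h_i\le M$ and $(G\kappa)_i\le\eta$ imply $u_i\le\delta$.
\end{lemma}

\begin{proof}
Fix $\tau>0$ and a station $i$. Let $(\check Z,\check Y)$ be the solution started from $Z(0)\wedge Z'(0)$ with the same noise. For continuous $\phi$ with $\phi(0)=0$, a superscript $\phi$ indicates that $R_i\phi$ has been added to the input. Define
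\[
\Psi(\phi)=Z_i^\phi(\tau)\wedge Z_i'^{\,\phi}(\tau)-\check Z_i^\phi(\tau).
\]
This is nonnegative by Lemma~\ref{lem:map}(ii). Since $G|R_i|\le2Ge_i\le2K\1$, Lemma~\ref{lem:map}(iii) shows that $\Psi$ is $10K$-Lipschitz for $\|\cdot\|_\tau$.

\emph{Step 1: $\Psi(0)$ is small.} Put $\tilde Y=Y+H^+$, so that $d\tilde Y=dY\vee dY'$. By the definition of $A$,
\[
(Z\wedge Z')(t)=\check Z(0)+\mu t+B(t)+A(t)+R\tilde Y(t).
\]
So $\tilde Y+GA$ is feasible for the input of $\check Z$. In particular $\check Y$ is finite. By Lemma~\ref{lem:map}(ii), both $\check Y-Y$ and $\check Y-Y'$ are nondecreasing. Hence
\begin{equation}\label{eq:sandwich}
\tilde Y\le\check Y\le\tilde Y+GA .
\end{equation}
It follows that $Z\wedge Z'-\check Z=A-R(\check Y-\tilde Y)\le A+QGA=GA$. Thus $\E\Psi(0)\le\tau(G\kappa)_i$.

\emph{Step 2: a perturbation that traps both signs.} Take $\phi=\check Y_i$. The least feasible path for the perturbed input of $\check Z$ is $\check Y-\phi e_i$, so $\check Z^\phi=\check Z$. Next put $a=\check Y_i-Y_i$, which is nondecreasing and at least $H_i^+$. Consider
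\[
y=Y+\frac{a}{G_{ii}}\,Ge_i-\phi e_i .
\]
This path is nonnegative and nondecreasing, and $y_i=0$. With the perturbed input of $Z$ it produces the state $Z+ae_i/G_{ii}\ge0$, so it is feasible. Therefore $Y^\phi\le y$, with equality in coordinate $i$, and
\[
Z_i^\phi\ge Z_i+a/G_{ii}\ge\check Z_i+H_i^+/K .
\]
By symmetry, $Z_i'^{\,\phi}\ge\check Z_i+H_i^-/K$. Writing $N_i=H_i^+(\tau)\wedge H_i^-(\tau)$, we obtain $\Psi(\check Y_i)\ge N_i/K$.

\emph{Step 3: the noise imitates the perturbation.} By (A2) we may realize $B=B^\circ+R_i\omega$, where $\omega$ is a real Brownian motion of variance $1/K$, independent of $B^\circ$ and of the initial states. Let $\omega'$ be an independent copy of $\omega$. Then $\Psi(\omega'-\omega)$ has the law of $\Psi(0)$. By Steps 1 and 2, for every $\eps>0$,
\begin{equation}\label{eq:support}
\tau(G\kappa)_i\ge\frac{\eps}{2K}\,\PP\Bigl(N_i\ge\eps,\ \|\omega'-\omega-\check Y_i\|_\tau\le\frac{\eps}{20K^2}\Bigr).
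\end{equation}

Now let $i$ run through any sequence with $h_i\le M$ and $(G\kappa)_i\to0$. By Lemma~\ref{lem:tight} and \eqref{eq:sandwich}, the paths $\omega+\check Y_i$ are tight. The Wiener measure of a ball of fixed radius is bounded below when its center ranges over a compact set of paths starting at zero. So \eqref{eq:support} implies that $N_i\to0$ in probability. Since $N_i\le Y_i'(\tau)$, the bound \eqref{eq:ui} gives $\E N_i\to0$. Finally, by \eqref{eq:ulln},
\[
u_i\tau\le\E N_i+\E|H_i(\tau)|\le o(1)+2C(M\tau^2)^{1/3}.
\]
As $\tau$ is arbitrary, $u_i\to0$ along the sequence.
\end{proof}

\subsection{Stations with large rates}

For $\theta>0$, the upward truncated variation of a path $f$ (see \cite{Lochowski}) is
\[
V_\theta(f;T)=\sup\sum_k\bigl(f(s_k,t_k]-\theta\bigr).
\]
The supremum runs over finite, possibly empty, families $0\le s_1<t_1\le s_2<\dots\le T$. The functional $V$ decreases in $\theta$, and it is subadditive and positively homogeneous in the pair $(f,\theta)$. Fix $\theta$ and set
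\[
v_i=\limsup_{T\to\infty}T^{-1}\,\E V_{\theta h_i}(H_i;T)\le u_i .
\]

\begin{lemma}\label{lem:tv}
We have $v\le Qv$ and $v_i\le C(h_i/\theta)^{1/3}$.
\end{lemma}

\begin{proof}
Put $F=w_i(0)+(QH)_i$, so that $w_i=F-H_i$. Suppose $s<t$ and $H_i(t)>H_i(s)$. Let $t'$ be the first time after $s$ at which $H_i$ equals $H_i(t)$. Then $w_i(t')\ge0$, since otherwise $H_i$ would be nonincreasing near $t'$. So $F(t')\ge H_i(t)$. Symmetrically, if $H_i(t)<H_i(s)$, then $F(t')\le H_i(t)$ for some $t'\in(s,t]$.

Take a family of intervals for $H_i$. Discarding and merging intervals does not decrease the sum, so we may assume that $H_i(t_k)>H_i(s_k)$ and $H_i(s_{k+1})<H_i(t_k)$. We then find $t_k'\in(s_k,t_k]$ and $s_{k+1}'\in(t_k,s_{k+1}]$ with
\[
F(t_k')\ge H_i(t_k),\qquad F(s_{k+1}')\le H_i(s_{k+1}).
\]
If $H_i(s_1)<0$, choose $s_1'\le s_1$ in the same way. Otherwise take $s_1'=0$, at a cost of at most $|w_i(0)|$. Using $Qh\le h$, we conclude that
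\[
V_{\theta h_i}(H_i;T)\le|w_i(0)|\wedge Y_i'(T)+\sum_jQ_{ij}V_{\theta h_j}(H_j;T).
\]
The first term has mean $o(T)$, because $Y_i'(T)/T$ converges in $L^1$. This proves $v\le Qv$.

For the second bound, cut time into cells of length $r=\theta/2$. For a cell $\mathcal I$, put
\[
e(\mathcal I)=|Y_i(\mathcal I)-\ell_ir|+|Y_i'(\mathcal I)-\ell_ir| .
\]
An interval consists of full cells and at most two partial cells. A full cell contributes at most $e(\mathcal I)$. Charge $\ell_ir$ to each partial cell, which is possible because $2\ell_ir\le\theta h_i$. By superadditivity, the partial pieces of one cell then contribute at most $(Y_i'(\mathcal I)-\ell_ir)^+\le e(\mathcal I)$ in total. Hence $v_i\le\E e(\mathcal I)/r$, and \eqref{eq:ulln} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
Fix $\theta,\delta>0$. By Lemma~\ref{lem:tv} there is $M$ such that $v_i\le\delta h_i$ whenever $h_i>M$. If $h_i\le M$, then $u_i\le M$, and Lemma~\ref{lem:annih} gives $v_i\le u_i\le\delta+(M/\eta)(G\kappa)_i$. In both cases,
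\[
v\le\delta h+(M/\eta)\,G\kappa .
\]
Apply $Q^n$, and use $v\le Q^nv$, $Q^nh\le h$ and \eqref{eq:potential}. This gives $v\le\delta h$. Hence $v=0$.

The quantity $\E V_{\theta h_i}(H_i;T)$ is superadditive in $T$, so it vanishes for all $T$ and $\theta$. Thus $H$ is nonincreasing. It has mean zero, so $H\equiv0$ and $w$ is constant in time. Since $\ell_i>0$, both $Z_i$ and $Z_i'$ visit zero. This forces $w_i=0$.
\end{proof}

\section{Approximate solutions: existence, convergence, and the BAR}\label{sec:approx}

The SRBM need not depend continuously on its initial state in the product topology. This section gives a substitute for continuity.

Let $\ell\ge0$ solve \eqref{eq:traffic}, and let $\pi$ be a probability on $E$. An \emph{approximation of $(\pi,\ell)$} consists of finite sets $\Lambda_n\uparrow J$ and continuous adapted processes $(Z^n,Y^n,B^n)$ on $[0,n]$ with the following properties.
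\begin{itemize}
\item On $\Lambda_n$, the process $B^n$ is a Brownian motion with covariance $\Sigma$ for the given filtration, and $Z^n(t)=Z^n(0)+\mu t+B^n(t)+RY^n(t)$.
\item $Y^n$ is nondecreasing and starts from zero.
\item For all $i$ and $t$, we have $Z^n(t)\Rightarrow\pi$ and $\E Y_i^n(t)\to\ell_it$, and
\[
\eps_i^n(t):=\sup_{s\le t}Z_i^n(s)^-+\int_0^t\1_{\{Z_i^n>1/n\}}\,dY_i^n\longrightarrow0\quad\text{in probability.}
\]
\end{itemize}

\begin{lemma}\label{lem:approx}
If $(\pi,\ell)$ has an approximation, then $\pi(E_0)=1$, $\E_\pi Y(t)\le\ell t$, and
\begin{equation}\label{eq:anti}
\pi(z_i\le\eps)\le C\eps h_i\qquad(\eps>0).
\end{equation}
\end{lemma}

\begin{proof}
Fix $t$. Along a subsequence, $(Z^n(0),B^n,Y^n(t))\Rightarrow(z,B,y)$, where $z\sim\pi$ is independent of $B$ and $\E y\le\ell t$. On a finite $\Lambda$, the path $Y^n+R_\Lambda^{-1}\eps^n(t)$ is feasible up to time $t$ for the initial state $Z^n(0)^+$. Finite-dimensional regulators are continuous functions of the input, so $Y^\Lambda[z](t)\le y$. Hence
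\begin{equation}\label{eq:lower}
Y[z](t)\le y,
\end{equation}
which gives the first two claims.

Choose $\psi\in C_b^2(\R)$ equal to $e^{-x}$ on $\R_+$. Apply It\^o's formula to $\eps\psi(Z_i^n/\eps)$ on $[0,1]$, take expectations, and let $n\to\infty$. The endpoint terms cancel, and we get
\[
\frac{\Sigma_{ii}}{2\eps}\int e^{-z_i/\eps}\,d\pi\le\|\psi'\|_\infty\bigl(|\mu_i|+\ell_i+(Q\ell)_i\bigr)\le Ch_i .\qedhere
\]
\end{proof}

\subsection{No idleness enters from infinity}

\begin{proposition}\label{prop:stable}
Let $\ell$ be non-explosive, and let $(\pi,\ell)$ have an approximation. Assume either \eqref{eq:L}, or that the upper limits of $\E(Y_i^n(\tau)-kh_i\tau)^+$ obey the bound in \eqref{eq:ui}. Then $\pi$ is stationary, and $Y^n(t)$ converges weakly to the law of $Y(t)$ under $\PP_\pi$.
\end{proposition}

\begin{proof}
Fix $t>0$ and $\theta\in(0,1)$. Let $y^{n,\Lambda}$ be the $\Lambda$-regulator started from $\theta Z^n(0)^+$ and driven by $B^n$. Put
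\[
\Delta^{n,\Lambda}=\sup_{s\le t}\bigl(Y^n(s)-y^{n,\Lambda}(s)\bigr),\qquad\text{so that}\quad0\le\Delta^{n,\Lambda}\le Y^n(t).
\]
Let $i\in\Lambda$. Take a time at which the supremum for $i$ is attained, and let $s$ be the last time up to it at which $Z_i^n\le1/n$. If there is no such time, then $\Delta_i^{n,\Lambda}\le\eps_i^n(t)$. Otherwise $\Delta_i^{n,\Lambda}\le Y_i^n(s)-y_i^{n,\Lambda}(s)+\eps_i^n(t)$. Subtracting the two state equations at time $s$ gives, in both cases,
\[
\Delta_i^{n,\Lambda}\le\bigl((Q\Delta^{n,\Lambda})_i-(1-\theta)Z_i^n(0)^+\bigr)^++2\eps_i^n(t)+1/n .
\]

Pass to a joint subsequential limit with $(z,B,y)$, for all $\Lambda$ and all rational $\theta$. The limits $\Delta^\Lambda$ decrease, as $\Lambda\uparrow J$, to a vector $\Delta$ satisfying
\begin{equation}\label{eq:Delta}
0\le\Delta\le y,\qquad y\le Y[\theta z](t)+\Delta,\qquad\Delta\le\bigl(Q\Delta-(1-\theta)z\bigr)^+ .
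\end{equation}
Let the route chain be independent of these variables, and put $S_m=\sum_{r<m}(z/h)(I_r)$. Iterating \eqref{eq:Delta} with Jensen's inequality gives
\begin{equation}\label{eq:iterate}
\Delta_i/h_i\le\mathbf E_i\Bigl[\bigl((\Delta/h)(I_m)-(1-\theta)S_m\bigr)^+;\ \text{alive at step }m\Bigr].
\end{equation}

We claim that $S_\infty=\infty$ almost surely if the chain survives. The argument is that of Jeulin's lemma \cite{Jeulin}. Fix a surviving route that satisfies \eqref{eq:nonexp}, and suppose that $\Omega_M=\{S_\infty\le M\}$ has positive probability. By \eqref{eq:anti},
\[
\E\bigl[(hz)(I_r);\Omega_M\bigr]\ge\eps\bigl(\PP(\Omega_M)-C\eps\bigr),
\]
which is positive for small $\eps$. Multiplying by $h(I_r)^{-2}$ and summing over $r$ gives $\E[S_\infty;\Omega_M]=\infty$, a contradiction.

Suppose that \eqref{eq:L} holds. The sequence $Q^m\Delta$ increases to a harmonic function with mean at most $ht$. This function is almost surely finite, and hence bounded. So $\Delta/h$ is almost surely bounded, and dominated convergence in \eqref{eq:iterate} gives $\Delta=0$. Under the other hypothesis, $\E(\Delta_j/h_j-kt)^+\le Ct(kt)^{-1/3}$ for all $j$. Taking expectations in \eqref{eq:iterate} and letting $m\to\infty$ gives $\E\Delta_i/h_i\le Ct(kt)^{-1/3}$. Again $\Delta=0$.

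With \eqref{eq:lower}, we now have $Y[z](t)\le y\le Y[\theta z](t)$. By \eqref{eq:scale} and Lemma~\ref{lem:conc}, the conditional means of the two bounds given $z$ are finite and merge as $\theta\uparrow1$. Hence $y=Y[z](t)$. It follows that $Z^n(t)$ converges weakly to the SRBM at time $t$ started from $\pi$. Its limit is also $\pi$.
\end{proof}

\subsection{Existence and convergence}

Let $\ell$ be a positive solution of \eqref{eq:traffic}, and let $\Lambda_n\uparrow J$. By \cite{HW}, the finite network on $\Lambda_n$ with drift $-R_{\Lambda_n}\ell_{\Lambda_n}$ has a unique stationary distribution. Its rate is $\ell_{\Lambda_n}$. Let $(Z^n,Y^n)$ be its stationary version, and set $Y_j^n(t)=\ell_jt$ and $Z_j^n=0$ for $j\notin\Lambda_n$.

These processes satisfy \eqref{eq:a}--\eqref{eq:c} on $\Lambda_n$, uniformly in $n$. In particular, the laws of $Z^n(0)$ are tight. Along a subsequence, the processes form an approximation of $(\pi,\ell)$ for some $\pi$. We call $\pi$ a \emph{finite-volume limit} for $\ell$.

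If $\ell$ is admissible, then Proposition~\ref{prop:stable} shows that $\pi$ is stationary. By Fatou's lemma it inherits \eqref{eq:ulln}, so $Y(\tau)/\tau\to\ell$ in $L^1(\PP_\pi)$. Almost every ergodic component of $\pi$ therefore has rate $\ell$. By Proposition~\ref{prop:unique}, $\pi$ is ergodic and does not depend on the subsequence. This constructs $\pi_\ell$.

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
The laws $\bar\pi_T$ are tight by \eqref{eq:c}. Along a weakly convergent subsequence, the SRBMs started from $\bar\pi_T$ form an approximation that satisfies \eqref{eq:a} and \eqref{eq:ui}. The argument just given identifies the limit as $\pi_\ell$.

Now let $\mu\le0$ and $a\ge1$. The process $a^{-1}Z(a^2\,\cdot)$ is an SRBM with initial state $z/a\le z$ and drift $a\mu\le\mu$. By Lemma~\ref{lem:map}(ii), $Z(t)/\sqrt t$ is stochastically nonincreasing in $t$. Let $f$ be bounded, continuous and increasing, and let it depend on finitely many coordinates. Then
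\[
\E f(Z(s)/a)\le\E f(Z(t))\le\E f(aZ(s'))\qquad\text{for } t/a^2\le s'\le t\le s\le a^2t .
\]
Average over $s$ and $s'$, let $t\to\infty$, and then let $a\downarrow1$. This gives $\E f(Z(t))\to\int f\,d\pi_\ell$, and such functions determine weak convergence.
\end{proof}

\subsection{From the BAR to stationarity}

We use the superposition principle \cite[Theorem~2.5]{Trevisan} in the following form. Let $p$ be a probability density on $\R^N$ that is a weak stationary solution of a Fokker--Planck equation with constant diffusion matrix and with drift in $L^1(p)$. Then, on each bounded time interval, the corresponding stochastic differential equation has a weak solution whose one-time marginals all equal $p$.

\begin{proof}[Proof of Theorem~\ref{thm:bar}(i)]
Let $(\pi,\nu)$ satisfy \eqref{eq:bar}, and put $\ell_i=\nu_i(F_i)$. Test with $M\chi(z_i/M)$, where $\chi\in C_b^2$ and $\chi'(0)=1$, and let $M\to\infty$. This shows that $\ell$ solves \eqref{eq:traffic}. By \eqref{eq:L}, $\ell-\beta$ is bounded, so $\ell$ is non-explosive. By Proposition~\ref{prop:stable}, it remains to construct an approximation.

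Project $\pi$ and the $\nu_j$ onto $\R^{\Lambda_n}$, and convolve them with a Gaussian kernel of variance $\delta$. This gives densities $p>0$ and $q_j\ge0$. Since the coefficients are constant, \eqref{eq:bar} becomes
\[
\int\Bigl(Lf+\sum_j\frac{q_j}{p}\,D_jf\Bigr)p\,dx=0,\qquad f\in C_b^2(\R^{\Lambda_n}).
\]
Only finitely many $j$ contribute, and the drift is in $L^1(p)$. The superposition principle gives a process $Z^n$ on $[0,n]$ with marginals $p$. It satisfies the state equation with
\[
Y_j^n(t)=\int_0^t(q_j/p)(Z^n(s))\,ds,\qquad\E Y_j^n(t)=\ell_jt .
\]

It remains to control $\eps_i^n$ for $i\in\Lambda_n$. The integral in $\eps_i^n(n)$ has mean $n\int_{\{x_i>1/n\}}q_i$. This tends to zero with $\delta$, because $\nu_i$ is carried by $F_i$. Next take $f\in C_b^2(\R)$ with $f\ge0$, $f=0$ on $[-1/(2n),\infty)$, and $f\ge1$ on $(-\infty,-1/n]$. Apply It\^o's formula to $f(Z_i^n)$, stopped when $Z_i^n$ reaches $(-\infty,-1/n]$. This bounds $\PP(\inf_{[0,n]}Z_i^n\le-1/n)$ by an $n$-dependent constant times the mass of $p+\sum_jq_j$ on $\{x_i<-1/(2n)\}$, which also tends to zero with $\delta$. Choosing $\delta=\delta_n$ small enough gives an approximation.
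\end{proof}

\section{Failure for explosive rates}\label{sec:failure}

Halving the initial state should roughly double the rate. Along an explosive route, however, the total stored work is finite, and it cannot account for so large a change.

\subsection{The obstruction}

\begin{proposition}\label{prop:explode}
Let $\ell$ be an explosive solution of \eqref{eq:traffic}, and let $C_0>0$. No stationary distribution $\pi$ satisfies both $\E_\pi Y(1)\le\ell$ and
\begin{equation}\label{eq:small}
\textstyle\int z_j\,d\pi\le C_0/h_j\qquad\text{whenever }h_j\ge2\|b\|_\infty .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a barrier.} Put
\[
p_j=\mathbf E_j\Bigl[\exp\Bigl(-\sum_{n\ge0}h(I_n)^{-2}\Bigr);\ \text{survival}\Bigr],\qquad\text{so that}\quad p_j=e^{-h_j^{-2}}(\Pi p)_j .
\]
By martingale convergence, $p(I_n)\to1$ on the event of explosion. So $\sup_jp_j=1$. Since $p_j\le e^{-h_j^{-2}}$, we have $h_j\to\infty$ as $p_j\to1$. Choose $\delta<1/2$ such that $h\ge2\|b\|_\infty$ on $O=\{p>1-\delta\}$. The function $\psi=h(1-p)$ satisfies
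\[
R\psi\ge h(\Pi p-p)\ge p/h\ge1/(2h)\quad\text{on }O,\qquad\psi\ge\delta h\quad\text{off }O .
\]

\emph{Step 2: an upper bound.} Suppose that $\pi$ exists. Then $\ell'=\E_\pi Y(1)$ solves \eqref{eq:traffic}, and $h'=\ell'+b\le h$. With $z\sim\pi$, put
\[
d^\Lambda=\E\bigl(Y^\Lambda[z/2](1)-Y^\Lambda[z](1)\bigr).
\]
By \eqref{eq:scale}, $d^\Lambda\le2h'\le2h$. By comparison, the reflected path from $z/2$ lies below the one from $z$. So $Rd^\Lambda\le\E z/2\le C_0/(2h)$ on $\Lambda\cap O$. Also $d^\Lambda=0$ off $\Lambda$. The maximum principle on the finite set $\Lambda\cap O$ gives $d^\Lambda\le C_1\psi$, where $C_1=\max(C_0,2/\delta)$. Letting $\Lambda\uparrow J$, we obtain
\begin{equation}\label{eq:upper}
\E Y[z/2](1)-\ell'\le C_1h(1-p).
\end{equation}

\emph{Step 3: a lower bound.} Put $b'=\beta+\|\beta\|_\infty\1$, so that $b'\ge0$ and $\mu+Rb'\ge0$. In law, $\frac12Y[z](4\,\cdot)$ is the regulator for the initial state $z/2$ and the drift $2\mu$. The path $Y[z/2](t)+b't$ is feasible for these data. Hence $\E Y[z/2](1)\ge2\ell'-b'$. Combined with \eqref{eq:upper}, this gives
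\[
h_j'-1-2\|\beta\|_\infty\le C_1h_j(1-p_j).
\]
Thus $h_j'/h_j\to0$ as $p_j\to1$.

On the other hand, the stationary process is itself an approximation of $(\pi,\ell')$. For $j\in O$, Markov's inequality and \eqref{eq:anti} give
\[
\tfrac12\le\pi(z_j\le2C_0/h_j)\le2CC_0\,h_j'/h_j .
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\pi$ be ergodic. By Proposition~\ref{prop:lln}, its rate $\ell$ is a positive solution of \eqref{eq:traffic}. If $h_j\ge2\|b\|_\infty$ then $\rho_j\ge1/2$, so \eqref{eq:c} gives \eqref{eq:small}. By Proposition~\ref{prop:explode}, $\ell$ is admissible. Proposition~\ref{prop:unique} gives injectivity, and Section~\ref{sec:approx} gives surjectivity and the finite-volume description. The mixture formula is the ergodic decomposition. The mixing measure is unique because it is the law of $\lim_tY(t)/t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bar}(ii)]
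Let $\ell$ be positive and explosive, and let $\pi$ be a finite-volume limit for $\ell$. Consider the boundary measures
\[
\nu_i^n=\E\int_0^1\1_{\{Z^n(s)\in\,\cdot\,\}}\,dY_i^n(s).
\]
They are tight, because $Y_i^n(1)$ is uniformly integrable by \eqref{eq:ui} and each $\|Z_j^n\|_1$ is tight. Their subsequential limits are carried by the closed sets $F_i$. The finite-dimensional BAR passes to the limit, so $\pi$ solves \eqref{eq:bar}. By Lemma~\ref{lem:approx} and \eqref{eq:c}, $\pi$ satisfies both conditions in Proposition~\ref{prop:explode}. Hence it is not stationary.
\end{proof}

\subsection{Lattice networks and an explicit example}

\begin{proof}[Proof of Corollary~\ref{cor:lattice}]
Take $\beta=0$, so that $h=\ell+\1$ is harmonic. Put $\hat q(\theta)=\sum_kq(k)e^{\theta\cdot k}$. By the Choquet--Deny theorem \cite{CD}, every positive harmonic function has the form $h_i=\int e^{\theta\cdot i}\,m(d\theta)$, where $m$ is a finite measure on $\{\hat q=1\}$. The route chain is then a mixture of the tilted walks with step laws $q(k)e^{\theta\cdot k}$.

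If $\theta\ne0$, strict convexity of $\hat q$ gives $\theta\cdot\nabla\hat q(\theta)>0$. So $h$ grows exponentially along the tilted walk whenever $\theta\in\operatorname{supp}m\setminus\{0\}$. The admissible solutions are therefore exactly the positive constants. Brownian scaling maps $\pi_\1$ to $\pi_{a\1}$, and translation invariance follows from uniqueness.

If $q$ has mean zero, then $\{\hat q=1\}=\{0\}$ and \eqref{eq:L} holds. Otherwise this set contains some $\theta\ne0$, and $\ell_i=e^{\theta\cdot i}$ is explosive. Now apply Theorem~\ref{thm:bar}.
\end{proof}

For an explicit spurious solution, take $J=\Z$, $Q_{i,i-1}=2/3$, $Q_{i,i+1}=1/3$, $\mu=0$ and $\Sigma=R+R^T$. Then $\ell_i=2^i$ solves \eqref{eq:traffic}. Let $\pi$ be the product of exponential laws with parameters $\ell_i$, and put $\int f\,d\nu_i=\ell_i\int f|_{z_i=0}\,d\pi$. Integration by parts gives $\int f\,d\nu_i=\int(\ell_if-\partial_if)\,d\pi$, and \eqref{eq:bar} follows. Since $\pi$ is not translation invariant, Corollary~\ref{cor:lattice} shows that it is not stationary.

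\begin{remark}[Boundary measures]
In contrast with \cite{LZ}, the BAR does not determine the boundary measures, even under \eqref{eq:L}. If $f\ge0$ and $Rf=0$, then replacing each $\nu_i$ by $\nu_i+f_i\delta_0$ preserves \eqref{eq:bar}. At the corner where all stations are empty, the infinite matrix $R$ plays the role of the singular principal block in \cite{LZ}.
\end{remark}

\begin{remark}[Scope]
Theorem~\ref{thm:main} is a complete classification under (A1)--(A3). Theorem~\ref{thm:bar} does not decide the case in which \eqref{eq:L} fails but every positive solution is non-explosive. It also concerns positive measures only, and we make no claim about signed solutions on infinite networks.
\end{remark}

\begin{thebibliography}{99}\small
\bibitem{Andjel} E. D. Andjel. Invariant measures for the zero range process. \emph{Ann. Probab.} 10 (1982).
\bibitem{BB} S. Banerjee and A. Budhiraja. Extremal invariant distributions of infinite Brownian particle systems with rank dependent drifts. arXiv:2207.08331.
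\bibitem{BC} P. B\'enilan and M. G. Crandall. Regularizing effects of homogeneous evolution equations. In \emph{Contributions to Analysis and Geometry}, Johns Hopkins Univ. Press, 1981.
\bibitem{CLP} E. Cator, S. L\'opez and L. Pimentel. Attractiveness of Brownian queues in tandem. \emph{Queueing Syst.} 92 (2019).
\bibitem{CM} H. Chen and A. Mandelbaum. Leontief systems, RBV's and RBM's. In \emph{Applied Stochastic Analysis}, Gordon and Breach, 1991.
\bibitem{CD} G. Choquet and J. Deny. Sur l'\'equation de convolution $\mu=\mu*\sigma$. \emph{C. R. Acad. Sci. Paris} 250 (1960).
\bibitem{CPW} L. T. Clarke, G. Pang and R. Wu. Growing open Markovian Jackson networks: fluid limit and infinite-dimensional Skorokhod problem. arXiv:2605.16868.
\bibitem{DD} J. G. Dai and A. B. Dieker. Nonnegativity of solutions to the basic adjoint relationship for some diffusion processes. \emph{Queueing Syst.} 68 (2011).
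\bibitem{DH} J. G. Dai and J. M. Harrison. Reflected Brownian motion in an orthant: numerical methods for steady-state analysis. \emph{Ann. Appl. Probab.} 2 (1992).
\bibitem{HR} J. M. Harrison and M. I. Reiman. Reflected Brownian motion on an orthant. \emph{Ann. Probab.} 9 (1981).
\bibitem{HW} J. M. Harrison and R. J. Williams. Brownian models of open queueing networks with homogeneous customer populations. \emph{Stochastics} 22 (1987).
\bibitem{Jeulin} T. Jeulin. Sur la convergence absolue de certaines int\'egrales. \emph{S\'eminaire de Probabilit\'es XVI}, Springer, 1982.
\bibitem{KR} W. Kang and K. Ramanan. Characterization of stationary distributions of reflected diffusions. \emph{Ann. Appl. Probab.} 24 (2014).
\bibitem{KKR} M. Ya. Kelbert, M. L. Kontsevich and A. N. Rybko. On Jackson networks on denumerable graphs. \emph{Theory Probab. Appl.} 33 (1989).
\bibitem{KW} O. Kella and W. Whitt. Stability and structural properties of stochastic storage networks. \emph{J. Appl. Probab.} 33 (1996).
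\bibitem{Liggett} T. M. Liggett. Coupling the simple exclusion process. \emph{Ann. Probab.} 4 (1976).
\bibitem{Lochowski} R. \L ochowski. On truncated variation of Brownian motion with drift. \emph{Bull. Pol. Acad. Sci. Math.} 56 (2008).
\bibitem{LZ} Y. Lu and Y. Zhu. An AI-assisted solution to the signed BAR conjecture: uniqueness in the Harrison--Reiman class and a completely-$\mathcal S$ class obstruction. arXiv:2607.03639.
\bibitem{MP} T. Mountford and B. Prabhakar. On the weak convergence of departures from an infinite series of $\cdot/M/1$ queues. \emph{Ann. Appl. Probab.} 5 (1995).
\bibitem{PP} S. Pal and J. Pitman. One-dimensional Brownian particle systems with rank-dependent drifts. \emph{Ann. Appl. Probab.} 18 (2008).
\bibitem{Prabhakar} B. Prabhakar. The attractiveness of the fixed points of a $\cdot/GI/1$ queue. \emph{Ann. Probab.} 31 (2003).
\bibitem{Reiman} M. I. Reiman. Open queueing networks in heavy traffic. \emph{Math. Oper. Res.} 9 (1984).
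\bibitem{Sarantsev} A. Sarantsev. Infinite systems of competing Brownian particles. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53 (2017).
\bibitem{ST} A. Sarantsev and L.-C. Tsai. Stationary gap distributions for infinite systems of competing Brownian particles. \emph{Electron. J. Probab.} 22 (2017).
\bibitem{Sethuraman} S. Sethuraman. On extremal measures for conservative particle systems. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 37 (2001).
\bibitem{Trevisan} D. Trevisan. Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients. \emph{Electron. J. Probab.} 21 (2016).
\end{thebibliography}
\end{document}
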